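\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\kk}{{\bm k}}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathbf G}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Finite maps sharing preimages]{Finite maps sharing preimages over finitely generated fields in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ and $Q$ be a polarized pair of finite maps between projective varieties, for instance two endomorphisms of $\P^N$. We study the equation $P^{-1}(K)=Q^{-1}(K)$ for Zariski dense sets $K$ of points rational over a finitely generated subfield of $\C$. We prove that a correspondence with a dense rational orbit either is a finite quotient of an automorphism of an almost homogeneous variety, or fibers over a correspondence coming from a commutative algebraic group of smaller positive dimension. This classifies the primitive polarized correspondences with a dense rational orbit. We also treat the equation $P^{-1}(K_1)=Q^{-1}(K_2)$. The known results concern curves and rest on the Faltings theorem. Ours hold in every dimension and do not assume the Bombieri--Lang conjecture.
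\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Nevanlinna \cite{nev}, a non-constant meromorphic function on $\C$ is determined by the preimages of five points. Replacing points by sets leads to the equations
\begin{equation}\label{one}
P^{-1}(K)=Q^{-1}(K)
\end{equation}
and
\begin{equation}\label{two}
P^{-1}(K_1)=Q^{-1}(K_2).
\end{equation}
For polynomials and infinite compact sets, they were solved by Dinh \cite{dinh} and Pakovich \cite{p1}. In general, \eqref{one} says that $K$ is completely invariant under the correspondence $Q\circ P^{-1}$. Bella\"iche \cite{bel} proved that a correspondence on a curve with infinitely many finite completely invariant sets has a non-constant invariant rational function.

The arithmetic version of the problem was introduced by Pakovich. He considered maps $P,Q$ from a compact Riemann surface to $\P^1$ with no common right factor, and infinite subsets of $\P^1(\kk)$, where $\kk\subset\C$ is a finitely generated field. It is shown in \cite{p3} that \eqref{two} forces the Galois closures of $P$ and $Q$ to have genus at most one, and that under \eqref{one} both maps are left factors of one Galois covering of genus at most one. For rational functions, \eqref{one} also forces $\deg P=\deg Q$ (see \cite{p2}).

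In this paper, we study the same equations in arbitrary dimension. The argument of \cite{p3} produces coverings with many rational points and applies the Faltings theorem to them. Already for surfaces, the corresponding statement is the open Bombieri--Lang conjecture, so a different method is needed.

Let $R,X_1,X_2$ be normal complex projective varieties of dimension $N\geq1$, and let $P:R\to X_1$, $Q:R\to X_2$ be \emph{finite maps}, that is, finite surjective morphisms. Replacing $R$ by the normalization of its image in $X_1\times X_2$ does not change the solutions. We therefore always assume that $(P,Q)$ is birational onto its image. We use the following terminology.

The pair $P,Q$ is \emph{polarized} if $P^*L_1$ and $Q^*L_2$ are numerically proportional for some ample line bundles $L_i$ on $X_i$. This is automatic if $R$ has Picard number one, and in particular for endomorphisms of $\P^N$ of any degrees. The pair is \emph{primitive} if it preserves no fibration. This means that there are no dominant rational maps $\varphi_i:X_i\dashrightarrow B_i$ with $0<\dim B_1=\dim B_2<N$ such that the image of $(\varphi_1\circ P,\varphi_2\circ Q)$ has dimension $\dim B_1$. When dealing with \eqref{one}, we take $X_1=X_2$, $L_1=L_2$ and $\varphi_1=\varphi_2$ in these definitions.

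Every solution of \eqref{one} or \eqref{two} is a disjoint union of minimal non-empty solutions, which we call \emph{orbits}. A solution is \emph{almost unramified} if only finitely many of its orbits contain critical values of $P$ or $Q$. For example, a single orbit is always almost unramified. The word ``dense'' refers to the Zariski topology, and $\kk$ always denotes a finitely generated subfield of $\C$ over which the varieties and maps are defined.

Our first result concerns \eqref{two}.

\begin{theorem}\label{t1}
Let $P:R\to X_1$, $Q:R\to X_2$ be a primitive polarized pair. Suppose that \eqref{two} has an almost unramified solution with dense sets $K_i\subset X_i(\kk)$. Then there are a normal projective variety $Y$ and a finite map $V:Y\to R$ such that both $P\circ V$ and $Q\circ V$ are Galois coverings. Their deck groups lie in an algebraic group of automorphisms of $Y$ which is finite or has an open orbit.
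\end{theorem}

For \eqref{one}, the correspondence itself lifts to an automorphism.

\begin{theorem}\label{t2}
Let $P,Q:R\to X$ be a primitive polarized pair. Suppose that \eqref{one} has a dense almost unramified solution $K\subset X(\kk)$. Then there are a normal projective variety $Y$, a Galois covering $\Theta:Y\to X$, a finite map $V:Y\to R$ and an automorphism $\mu$ of $Y$ such that
\begin{equation}\label{gal}
P\circ V=\Theta,\qquad Q\circ V=\Theta\circ\mu.
\end{equation}
The deck group of $\Theta$ and $\mu$ lie in an algebraic group of automorphisms of $Y$ which is finite or has an open orbit.
\end{theorem}

Both theorems have converses (Theorem \ref{conv}). If $N=1$, then every pair is primitive and polarized, and every solution is almost unramified. The existence of an open orbit is the higher-dimensional form of the condition on the genus in \cite{p3}.

For a single dense orbit, primitivity is needed only to exclude fibrations of one special kind.

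\begin{theorem}\label{t3}
Let $P,Q:R\to X$ be any polarized pair having a dense orbit $K\subset X(\kk)$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] There are $Y,\Theta,V,\mu$ as in Theorem \ref{t2}, and the algebraic group has an open orbit on $Y$.
\item[(ii)] There is a dominant rational map $\varphi:X\dashrightarrow H/\Lambda$ such that $(\varphi\circ P,\varphi\circ Q)$ maps $R$ dominantly to the image of the graph of an affine automorphism $\mu$ of $H$. Here $H$ is an abelian variety, a torus or a vector group with $0<\dim H<N$, the group $\Lambda$ is a finite group of affine automorphisms of $H$, and translations have finite index in $\langle\Lambda,\mu\rangle$.
\end{enumerate}
\end{theorem}

We do not know whether (ii) can occur without (i), or whether the restriction on ramification in Theorems \ref{t1} and \ref{t2} can be removed.

Let us outline the method. The iterates of the correspondence define a tower of Galois coverings of $X$, and we must show that this tower is finite. Suppose that it is infinite. We first show that the points of a rational orbit reached in $m$ steps lie on a hypersurface of degree $m^{O(1)}$. For this we apply the determinant method \cite{bp}, \cite{hb} at a level of order $\log m$ in the tower. The idea of using this method on coverings of large degree is taken from Ellenberg, Lawrence and Venkatesh \cite{elv}; see also \cite{bm}, \cite{chiu}. The main step is to transfer the bound from the rational orbit, which could be much smaller than a typical one, to the generic orbit. The theorem of Gromov and Trofimov on polynomial growth, in the form given in \cite{tt}, then produces the group $H$. Finally, the case $\dim H=N$ is excluded by the Hilbert irreducibility theorems of \cite{cor}, \cite{cdjlz}, which go back to Zannier's proof of Pisot's $d$th root conjecture \cite{zan}.

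The plan of the paper is the following. Section \ref{s2} introduces the tower and bounds the degrees of rational orbits. Section \ref{s3} is purely geometric, and constructs $H$. The three theorems are proved in Section \ref{s4}. Section \ref{s5} contains the converse statements and examples.

\section{Correspondences with rational orbits}\label{s2}

\subsection{Correspondences and normalizations}
Varieties are irreducible. Let $X$ be a normal complex projective variety of dimension $N\ge1$. Let $T\subset X\times X$ be a symmetric closed subset containing the diagonal, and let $p_1,p_2:\widetilde T\to X$ be the projections of its normalization. We call $T$ a \emph{polarized correspondence} if $p_1,p_2$ are finite maps on each component and $p_1^*L\equiv p_2^*L$ for an ample line bundle $L$. Here $\equiv$ is numerical equivalence. We fix such a $T$. Let $d$ be the total degree of $p_1$, and $\Sigma\subset X$ the set over which $p_1$ is not \'etale.

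Put $T(A)=p_2(p_1^{-1}(A))$. The \emph{orbit} of a point $y$ is the union of the increasing sets $T^n(y)$, and $|T^n(y)|\leq d^n$. Since $X$ is normal, each component of the preimage of a subvariety $W$ under $p_1$ maps onto $W$. Hence each component of $T(W)$ has dimension $\dim W$ and meets $T(y)$ for every $y\in W$. Moreover,
\begin{equation}\label{deg}
\deg T(W)\leq d\deg W,
\end{equation}
where the degree of a closed set is the sum of the $L$-degrees of its components.

Replacing $L$ by a power, we assume that $L$ embeds $X$ in a projective space, and that $\pi=(x_0:\dots:x_N)$ is a finite map $X\to\P^N$. We use B\'ezout's inequality \cite[Example 12.3.1]{ful} in two forms: $\deg(W\cap W')\leq\deg W\deg W'$, and a set cut out by sections of $L^t$ has degree at most $t^N\deg X$.

For a set $A$ of points of $X$ over an algebraically closed field, let $\omega(A)$ be the least degree of a non-zero form over that field vanishing on $\pi(A)$. Thus $\omega(A\cup A')\le\omega(A)+\omega(A')$, and $A$ is dense if and only if $\omega$ is unbounded on its finite subsets.

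Let $\Omega$ be an algebraic closure of $\C(X)$, let $\eta\in X(\Omega)$ be the generic point, and let $O$ be its orbit. Put
\[
E_j=\C(T^j(\eta)),\qquad E=\C(O)=\bigcup_jE_j.
\]
Each $E_j$ is a finite Galois extension of $E_0=\C(X)$. As in the theory of correspondences on curves (compare \cite{kri}), we consider the group $G$ of automorphisms of $\Omega/\C$ preserving $O$. It acts by conjugation on the points and subvarieties of $X_\Omega$, and this action commutes with $T$. Since all points of $O$ are generic, $G$ is transitive on $O$. Put
\[
U=\Gal(\Omega/E_0),\qquad S=\{g\in G:g\eta\in T(\eta)\}.
\]
Then $U\subset S=S^{-1}$ and $S^n=\{g\in G:g\eta\in T^n(\eta)\}$ for $n\geq1$.

Let $V_j$ be the locus over $\C$ of the tuple $(\xi)_{\xi\in T^j(\eta)}$ in a power of $X$. The coordinates of a point of $V_j$ lying over $y\in X$ belong to $T^j(y)$. Let $Y_j$ be the normalization of $V_j$. Its function field is $E_j$, and each $\xi\in T^j(\eta)$ defines a finite map $\xi:Y_j\to X$ with
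\begin{equation}\label{num}
\xi^*L\equiv\eta^*L.
\end{equation}

\begin{lemma}\label{fin}
If $E_{j+1}=E_j$ for some $j$, then $E=E_j$, and $G$ acts on $Y=Y_j$ through a dense subgroup of an algebraic group of automorphisms. This algebraic group has an open orbit if $E^G=\C$. The latter condition holds if $T$ has a dense orbit in $X(\C)$.
\end{lemma}

\begin{proof}
For every $i$, the field $E_{i+1}$ is the compositum of the fields $gE_i$, $g\in S$. Hence $E=E_j$. An element $g\in G$ induces a birational map $\gamma$ of $Y$ with $\eta\circ\gamma=g\eta$. Both $\eta$ and $g\eta$ are finite maps $Y\to X$, so $\gamma$ is an automorphism by the uniqueness of normalization. By \eqref{num}, it preserves an ample numerical class, and the automorphisms preserving such a class form an algebraic group. We take the closure of the image of $G$ in it. The second assertion is Rosenlicht's theorem on rational invariants.

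Finally, let $f\in E^G\subset E_0$ be non-constant, so that $p_1^*f=p_2^*f$. If $f$ is regular at $y$, then the support of the divisor of zeros of $f-f(y)$ contains $y$ and is $T$-invariant. Hence no orbit is dense.
\end{proof}

\subsection{Traces and heights}
Below, $c,C,C_1,\dots$ are positive constants. They may depend on the fixed data, including $\kk$ and the base point $x$ of an orbit, and may change from line to line.

\begin{lemma}\label{trace}
Let $R$ be a finite disjoint union of normal varieties, and let $P,Q:R\to X$ be finite maps on each of them, with $Q^*L\equiv\lambda P^*L$. There is an integer $c_0$ with the following property. If $Z\subset X$ is cut out by sections of $L^t$, then
\[
Z'=\{y\in X:Q(P^{-1}(y))\subset Z\}
\]
is cut out by sections of $L^{t'}$, where $t'=\lceil\lambda t\rceil+c_0$.
\end{lemma}

\begin{proof}
The bundle $P^*L^{t'}\otimes Q^*L^{-t}$ is the product of $P^*L^{c_0}$ and a nef bundle. By Fujita's vanishing theorem and Castelnuovo--Mumford regularity \cite[Sections 1.4, 1.8]{laz}, a fixed power of $P^*L$ stays very ample after any nef twist. So for $c_0$ large, independently of $t$, the sections $s$ of our bundle take arbitrary values on any fiber of $P$. If $f$ is one of the sections defining $Z$, then the trace of $s\,Q^*f$ with respect to $P$ is a section of $L^{t'}$. Its value at $y$ is
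\[
\sum_{z\in P^{-1}(y)}e_z\,s(z)f(Q(z)),
\]
where $e_z>0$ is the local degree of $P$. These values vanish for all $s$ and $f$ exactly when $y\in Z'$.
\end{proof}

\begin{proposition}\label{lower}
If the orbit of $x\in X(\C)$ is dense, then $\omega(T^m(x))\geq m^c$ for all large $m$.
\end{proposition}

\begin{proof}
Let $K$ be the orbit of $x$, let $t=\omega(T^m(x))$, and let $Z_0\supset T^m(x)$ be the zero set of a non-zero section of $L^t$. By Lemma \ref{trace}, the decreasing sets $Z_j=\{y:T^j(y)\subset Z_0\}$ are cut out by sections of $L^{t+c_0j}$. They contain $x$ for $j\leq m$. For such $j$, let $\delta_j$ be the largest dimension of a component of $Z_j$ meeting $K$, and let $\mathcal C_j$ be the set of components of this dimension meeting $K$.

If $\delta_{j+1}=\delta_j$, then $\mathcal C_{j+1}\subset\mathcal C_j$, and for $W\in\mathcal C_{j+1}$ all components of $T(W)$ belong to $\mathcal C_j$. The inclusion is strict, since otherwise the union of the members of $\mathcal C_j$ would be $T$-invariant and would contain $K$. Thus a value of the dimension reached at step $j$ persists for at most $|\mathcal C_j|\leq(t+c_0j)^N\deg X$ steps. There are at most $N$ values, so $m\leq(2t)^C$.
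\end{proof}

We write $\kk$ as a finite extension of $\Q(\bm z)$, where $\bm z=(z_1,\dots,z_s)$ are independent variables. Let $h$ be Moriwaki's naive height on projective spaces over $\overline\kk$, attached to an ample polarization of $(\P^1_\Z)^s$ (see \cite[Sections 3, 4]{mor}). For $s=0$ it is the Weil height. It is functorial, has the Northcott property, and satisfies the usual inequalities for sums and products. We need two further standard facts.

First, the height attached to a numerically trivial bundle is $O(\sqrt{h+1})$. Indeed, on a resolution a multiple of this bundle comes from $\operatorname{Pic}^0$ of the Albanese variety, and the Cauchy--Schwarz inequality for canonical heights applies. Hence, if $T$ is defined over $\kk$, then $h(y')\leq h(y)+C\sqrt{h(y)+1}$ for $y'\in T(y)$. For a fixed $x\in X(\kk)$ and $m\ge1$, this gives
\begin{equation}\label{ht}
h(y)\leq Cm^2,\qquad y\in T^m(x).
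\end{equation}
Second, let $a\in\kk$, and write its minimal polynomial with coprime coefficients in $\Z[\bm z]$. Then its degree in $\bm z$ and the logarithms of its integer coefficients are $O(h(a)+1)$. This follows by comparing the coefficients with the Mahler measure.

The next statement extends the equality of degrees proved in \cite{p2}.

\begin{proposition}\label{equal}
Let $P,Q:R\to X$ be finite maps with $Q^*L\equiv\lambda P^*L$. If \eqref{one} holds for a dense set $K\subset X(\kk)$, then $\lambda=1$.
\end{proposition}

\begin{proof}
By symmetry, suppose that $\lambda<1$. For every large $h_0$, the finite set $A=\{y\in K:h(y)\leq h_0\}$ satisfies $Q(P^{-1}(A))\subset A$. Let $t$ be minimal such that $A$ lies in the zero set $Z$ of a non-zero section of $L^t$. Then $A\subset Z'\neq X$, so $t\leq\lceil\lambda t\rceil+c_0$ by Lemma \ref{trace}. Thus $t$ is bounded independently of $h_0$, and $K$ is not dense.
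\end{proof}

\subsection{An upper bound for rational orbits}
We call a set $K\subset X(\C)$ \emph{rational} if $T$ is defined over $\kk$ and $K\cap X^0\subset X(\kk)$ for some dense open set $X^0\subset X$.

\begin{theorem}\label{upper}
Suppose that $E/E_0$ is infinite, and that the orbit $K$ of $x\in X(\kk)$ is dense and rational. Then $\omega(T^m(x))\leq m^C$ for all large $m$.
\end{theorem}

\begin{proof}
\emph{Step 1: reductions.} Shrinking $X^0$, we assume that $X^0=\pi^{-1}\{f_0\neq0\}$ for a form $f_0$ over $\kk$ divisible by $x_0$, that $\pi$ is \'etale on $X^0$, and that the first projection $T\to X$ is \'etale over $X^0$. We use the affine coordinates $x_i/x_0$. These finite \'etale maps extend to finite \'etale maps over a ring $\OO$ with fraction field $\kk$. We may take $\OO$ finite \'etale over $\Z[\bm z][1/\beta]$ for some non-zero $\beta\in\Z[\bm z]$.

We only consider maximal ideals $\m\subset\OO$ lying over ideals $\mathfrak n=(p,\bm z-\bm b)$, where $p$ is prime and $\bm b\in\Z^s$. For non-zero $a\in\OO_\m$, we have
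\begin{equation}\label{liou}
\ord_\m a\leq C(h(a)+1),
\end{equation}
where $\ord_\m$ is the $\m$-adic order. Indeed, the constant term $a_0$ of the minimal polynomial of $a$ lies in $a\OO_\m$. By \'etaleness, $a_0\in\mathfrak n^l$ with $l=\ord_\m a$. So either $l\leq\deg a_0$, or $p^{l-\deg a_0}$ divides $a_0$.

Further, any $l$ non-zero elements of $\kk$ of height at most $h_0$ are units at some $\m$ with $p\leq Cl(h_0+1)$. To see this, multiply $\beta$ by the leading and constant terms of their minimal polynomials. The degree of the product and the logarithms of its coefficients are $O(l(h_0+1))$. By Chebyshev's estimate, there is a prime $p$ of the required size which exceeds this degree and does not divide the product. The product is then non-zero modulo $p$ at some $\bm b$.

\emph{Step 2: a covering.} Let $n$ be minimal with $r:=2^n\geq m^{4N}$, so that $d^n\leq m^C$. List the points of $O$ in the order of their distance from $\eta$. Let $\xi_1,\dots,\xi_n$ be the first $n$ points after $\eta$ that are not defined over the field generated by their predecessors. By Lemma \ref{fin}, the fields $E_j$ increase strictly, so all $\xi_i$ lie in $T^n(\eta)$.

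The predecessors of $\xi_i$ generate $\C(\eta,\xi_1,\dots,\xi_{i-1})$ and include a neighbor of $\xi_i$. Thus $\xi_i$ has degree at most $d$ over this field. Choose an affine coordinate $u_i$ of $\xi_i$ not belonging to it. The $r$ products
\[
u_I=\prod_{i\in I}u_i,\qquad I\subset\{1,\dots,n\},
\]
are linearly independent functions on the locus $W\subset X^{n+1}$ of $(\eta,\xi_1,\dots,\xi_n)$. The first projection $W\to X$ has degree at most $d^n$. The variety $W$ is defined over $\kk$, since its $\kk$-points lying over $K$ are dense. By \eqref{num}, the zeros of a non-trivial linear combination of the $u_I$ project into a hypersurface in $\P^N$ of degree at most $nd^n\deg X\leq m^C$.

\emph{Step 3: residue classes.} By \eqref{deg}, the set $T^n(X\setminus X^0)$ has degree at most $m^C$, so we may discard the points of $T^m(x)$ lying on it. For any remaining point $y$, the set $T^n(y)$ consists of at most $d^n$ points of $X^0(\kk)$, of height $O(m^2)$. By Step 1, there is an ideal $\m$ with $p\leq m^C$ such that
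\[
T^n(y)\subset X^0(\OO_\m).
\]
We divide the points $y$ into classes according to $\m$ and the reduction of $y$ modulo $\m$. There are at most $m^C$ classes. It suffices to find, for each class, a non-trivial combination of the $u_I$ vanishing at some point of $W$ over each of its members.

\emph{Step 4: the determinant.} Fix a member $y$ of the class, and put $\mathcal R=\widehat\OO_\m[[w_1,\dots,w_N]]$. Since $\pi$ is \'etale, $y$ extends uniquely to a point $\bm y\in X^0(\mathcal R)$ with $\pi(\bm y)=\pi(y)+w$. The fiber of $T$ over $\bm y$ is finite \'etale over $\mathcal R$. It splits completely at $w=0$, and hence splits completely over $\mathcal R$. Repeating this argument gives $T^n(\bm y)\subset X^0(\mathcal R)$.

Choose a point of $W$ over $\bm y$. The values of the $u_I$ at this point are power series in $\mathcal R$. If $y'$ belongs to the class, then the coordinates of $\pi(y')-\pi(y)$ lie in $\m\OO_\m$. Substituting them for $w$, we obtain a point of $W$ over $y'$. It is $\kk$-rational, and by \eqref{ht} the vector of values $(u_I)$ at it has height $O(nm^2)$. This vector has the entry $u_\emptyset=1$.

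Let $\Delta$ be a determinant formed by $r$ such vectors. Then $h(\Delta)\leq Crm^3$. On the other hand, expand $\Delta$ in the monomials in $w$. Only terms involving $r$ distinct monomials survive, and the degrees of $r$ distinct monomials add up to at least $cr^{1+1/N}$. Thus
\[
\ord_\m\Delta\geq cr^{1+1/N}\geq crm^4.
\]
For large $m$, \eqref{liou} gives $\Delta=0$. Hence all our vectors lie in a hyperplane, as required.
\end{proof}

\section{Correspondences with orbits of polynomial degree}\label{s3}

\subsection{Multiplicities of a hypersurface}
By a theorem going back to Bombieri \cite{bom}, the points where a form of degree $D$ has multiplicity at least $D/t$ lie on a hypersurface of degree $O(t)$. We need the fact that this bound can be sharp only at boundedly many scales $t$. The proof uses successive intersections, in the manner of Faltings' product theorem \cite{fal} and Demailly's self-intersection inequality \cite{dem}.

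\begin{lemma}\label{scales}
Let $F$ be a non-zero form of degree $D\geq1$ on $\P^N$, and put $M_i=\{y:\mult_yF\geq2^{-i}D\}$. Then
\[
\sum_{i\geq0}\bigl(2^{-i}\omega(M_i)\bigr)^N\leq C,
\]
where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
For a subvariety $W$, put $\nu(W)=\mult_WF/D\leq1$. Call $W$ \emph{extremal} if $\nu(W)>0$ and $\nu(W')\leq\nu(W)/2$ for all subvarieties $W'\supsetneq W$. Enlarging a point $y\in M_i$ fewer than $N$ times, we find an extremal $W\ni y$ with $\nu(W)\geq2^{-i-N}$.

Define effective cycles $Z_j$ of codimension $j$ as follows. Put $Z_0=\P^N$. For each component $W'$ of $Z_j$, choose a partial derivative of $F$ of order $\nu(W')D$ not vanishing identically on $W'$. To obtain $Z_{j+1}$, replace each $W'$ by its intersection with the divisor of this derivative. Clearly, $\deg Z_j\leq D^j$.

Let $W$ be extremal of codimension $j$. If $W'\supsetneq W$, then the derivative chosen for $W'$ vanishes along $W$ to order at least $\nu(W)D/2$. The multiplicity of a proper intersection is at least the product of the multiplicities \cite[Section 12.4]{ful}. Hence $W$ occurs in $Z_j$ with coefficient at least $(\nu(W)D/2)^j$.

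For $l\ge0$, let $W_{jl}$ be the union of the extremal subvarieties of codimension $j$ with $2^{-l}\leq\nu<2^{1-l}$, and write $\deg W_{jl}=2^{jl}a_{jl}$. We have shown that $\sum_la_{jl}\leq2^j$. The Hilbert function of $W_{jl}$ in degree $e$ is at most $\binom{e+N-j}{N-j}\deg W_{jl}$ (see \cite{cha}). So $\omega(W_{jl})\leq C(\deg W_{jl})^{1/j}$. Since $a_{jl}^{1/j}\leq2a_{jl}^{1/N}$, we obtain
\[
2^{-i}\omega(M_i)\leq C\sum_{j=1}^N\sum_{l\leq i+N}2^{l-i}a_{jl}^{1/N}.
\]
The lemma follows from Young's inequality for convolutions in $\ell^N$.
\end{proof}

\subsection{From special orbits to the generic orbit}
The next lemma gives a single form that detects all the sets whose iterates have smaller degree than those of the generic point.

\begin{lemma}\label{transfer}
There is a constant $0<c\leq1$ such that for every $n\geq1$ there is a non-zero form $F$ on $\P^N$, of some degree $D\geq1$, with the following property. Suppose that $A\subset X(\C)$ and a positive integer $t$ satisfy
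\[
\omega(T^n(A))\leq t<\tfrac12\omega(T^n(\eta)),
\]
and that either $t\geq n$ or $T^n(A)\cap\Sigma=\emptyset$. Then $\mult_{\pi(y)}F\geq cD/t$ for all $y\in A$.
\end{lemma}

\begin{proof}
Put $e=\omega(T^n(\eta))-1$. We may assume that $e\geq2$. Let $s_1,\dots,s_r$ be a basis of the complex forms of degree $e$ on $\P^N$. By the choice of $e$, there are points $\xi_1,\dots,\xi_r\in T^n(\eta)$ with
\[
\Delta=\det\bigl(s_i(\xi_j)\bigr)\neq0.
\]
For each $j$, choose a path $\eta=\xi_{j0},\xi_{j1},\dots,\xi_{jn}=\xi_j$ with $\xi_{j,l+1}\in T(\xi_{jl})$. Fix a non-constant form $f_1$ vanishing on $\pi(\Sigma)$, and put
\[
\Psi=\Delta^n\prod_{j=1}^r\prod_{l=0}^{n-1}f_1(\xi_{jl})^e.
\]
This is a non-zero section of a line bundle on $Y_n$. Let $\rho=\pi\circ\eta:Y_n\to\P^N$, and let $F$ be an equation of $\rho_*\operatorname{div}\Psi$. By \eqref{num},
\[
D=ner(1+\deg f_1)\deg\rho.
\]

Let $y\in A$, and take a general line through $\pi(y)$ with local parameter $\tau$. It has $\deg\rho$ lifts $\alpha$ to $Y_n$ over the field of Puiseux series. Since $F$ is locally the norm of $\Psi$,
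\begin{equation}\label{norm}
\mult_{\pi(y)}F=\sum_\alpha\ord_\tau\Psi(\alpha),
\end{equation}
and all terms are non-negative. At least one lift of the line to $X$ is centered at $y$. It is a power series in $\tau_1=\tau^{1/a}$ for some $a\leq\deg\pi$, and $\deg\rho/\deg\pi$ of the arcs $\alpha$ lie over it. We claim that each of these arcs satisfies
\begin{equation}\label{arc}
\ord_{\tau_1}\Psi(\alpha)\geq\kappa ner/(4t),\qquad\kappa=2^{-N-1}.
\end{equation}
Together with \eqref{norm}, this proves the lemma.

Call an index $j$ \emph{exceptional} if one of the arcs $\xi_{jl}(\alpha)$, $l<n$, is centered on $\Sigma$. If $\xi_{jl}(\alpha)$ is a power series in $\tau_1$ centered outside $\Sigma$, then $\xi_{j,l+1}(\alpha)$ is also a power series in $\tau_1$, by \'etaleness. So for an exceptional $j$, the first arc centered on $\Sigma$ is a power series in $\tau_1$, and $f_1$ has order at least one on it. If at least $\kappa r$ indices are exceptional, then $\ord_{\tau_1}\Psi(\alpha)\geq\kappa er$. In this case $T^n(A)$ meets $\Sigma$, so $t\geq n$, and \eqref{arc} follows.

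Suppose that fewer than $\kappa r$ indices are exceptional. Let $f$ be a non-zero form of degree at most $t$ vanishing on $\pi(T^n(A))$, and put $q=\lfloor e/(2t)\rfloor\geq e/(4t)$. The multiples of $f^q$ form a subspace of dimension at least $2^{-N}r=2\kappa r$ in the space of forms of degree $e$. A change of basis multiplies $\Delta$ by a constant, so we may assume that at least $2\kappa r$ of the $s_i$ are divisible by $f^q$. For a non-exceptional $j$, the arc $\xi_j(\alpha)$ is a power series in $\tau_1$ centered in $T^n(y)$, and these $s_i$ have order at least $q$ on it. Every term of the determinant contains at least $\kappa r$ such entries. Thus $\ord_{\tau_1}\Delta(\alpha)\geq\kappa rq$, which again gives \eqref{arc}.
\end{proof}

\begin{corollary}\label{few}
There is an integer $J$ with the following property. Let $n\ge1$, and let $A_1,\dots,A_J$ be non-empty, non-dense subsets of $X(\C)$ such that
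\[
\omega(A_{i+1})\geq2\omega(A_i),\qquad\omega(T^n(A_i))\leq2\omega(A_i).
\]
Suppose that for each $i$ either $\omega(A_i)\geq n$ or $T^n(A_i)\cap\Sigma=\emptyset$. Then $\omega(T^n(\eta))\leq4\omega(A_J)$.
\end{corollary}

\begin{proof}
Otherwise, Lemma \ref{transfer} applies to each $A_i$ with $t_i=2\omega(A_i)$, and with the same form $F$. Let $l_i$ be minimal with $2^{-l_i}\leq c/t_i$. The $l_i$ are distinct, and $\pi(A_i)\subset M_{l_i}$. Therefore $2^{-l_i}\omega(M_{l_i})\geq c/4$ for all $i$. For large $J$, this contradicts Lemma \ref{scales}.
\end{proof}

\begin{proposition}\label{generic}
Suppose that $x\in X(\C)$ has a dense orbit, and that $\omega(T^m(x))\leq m^C$ for all large $m$. Then $\omega(T^n(\eta))\leq n^{C_1}$ for all large $n$.
\end{proposition}

\begin{proof}
Put $\omega_m=\omega(T^m(x))$. By Proposition \ref{lower}, $\omega_m\geq m^c$ for large $m$, where we may take $c\leq1$. Let $n$ be large and $M\geq n$, and put $m_0=\lceil M^{1/c}\rceil$. The inequality $\omega_{m+n}>2\omega_m$ cannot hold for all $m=m_0+in$ with $0\leq i<m_0$, since this would give $2^{m_0}\leq(2m_0^2)^C$. So there is an $m$ with
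\[
M\leq\omega_m\leq M^{C_2},\qquad\omega_{m+n}\leq2\omega_m.
\]
We apply this $J$ times, starting with $M=n$ and replacing $M$ each time by $2\omega_m$. The resulting sets $T^m(x)$ satisfy the conditions of Corollary \ref{few}. As $J$ is independent of $n$, the last value $\omega_m$ is bounded by a fixed power of $n$.
\end{proof}

The same corollary lets us extract a dense orbit from a dense invariant set.

\begin{lemma}\label{extract}
Suppose that $E^G=\C$. Let $K\subset X(\C)$ be a dense union of orbits, only finitely many of which meet $\Sigma$. Then one of these orbits is dense.
\end{lemma}

\begin{proof}
The space of forms of a given degree over $E$ vanishing on $\pi(O)$ is $G$-invariant. Its reduced echelon basis is therefore defined over $E^G=\C$. Since $\eta$ is generic, this space is zero. Hence $\omega(T^n(\eta))\to\infty$.

Suppose that no orbit in $K$ is dense. Then the orbits not meeting $\Sigma$ have a dense union, and $\omega$ takes finite but arbitrarily large values on their finite unions. We can thus choose such unions $A_1,\dots,A_J$ satisfying the conditions of Corollary \ref{few} for every $n$. This is a contradiction.
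\end{proof}

\subsection{Construction of an algebraic group}
We use the following theorem of Tessera and Tointon \cite[Corollary 2.4]{tt}. Let a group $G$ act transitively on the vertices of a connected locally finite graph. Suppose that a ball of radius $n$ has at most $n^C$ vertices, for one $n$ large enough in terms of $C$. Then $G$ has a normal subgroup $G_1$, containing the kernel of the action and having finite orbits, such that $G/G_1$ is finitely generated, is virtually nilpotent, and acts on the set of $G_1$-orbits with finite stabilizers.

\begin{proposition}\label{field}
Suppose that $\omega(T^n(\eta))\leq n^C$ for all large $n$. Then $E$ contains a $G$-stable subfield $\FF\supsetneq\C$, finitely generated over $\C$, on which $G$ acts through a finitely generated virtually nilpotent group.
\end{proposition}

\begin{proof}
For a subvariety $W\subset X_\Omega$, let $S^nW$ be the finite set of its conjugates $gW$, $g\in S^n$, and put $b_n(W)=|S^nW|\deg W$. Call an integer $\delta$ \emph{admissible} if, for some $C$ and infinitely many $n$, there is a subvariety $W\ni\eta$ of dimension $\delta$ with $b_n(W)\leq n^C$.

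We first show that some $\delta<N$ is admissible. Given $n$, put $e=\omega(T^{3^Nn}(\eta))$. For $j\leq3^Nn$, let $Z_j\subsetneq X_\Omega$ be cut out by the forms of degree $e$ in $x_0,\dots,x_N$ vanishing on $T^j(\eta)$. Then $gZ_j\subset Z_{i+j}$ for $g\in S^i$. Let $\delta_j<N$ be the largest dimension of a component of $Z_j$ meeting $T^j(\eta)$. This sequence is non-decreasing, so $\delta_j=\delta_{3j}$ for some $j=3^ln$ with $0\le l<N$.

Take a component $W'$ of $Z_j$ of dimension $\delta_j$ containing a point $\sigma\eta$, $\sigma\in S^j$. All members of $S^{2j}W'$ lie in $Z_{3j}$ and meet $T^{3j}(\eta)$, so they are components of $Z_{3j}$. Hence $\sigma^{-1}W'$ contains $\eta$, and $b_n(\sigma^{-1}W')\leq e^N\deg X$. This proves the assertion.

Now let $\delta$ be the least admissible integer, with corresponding constant $C$. Take a large $n$ and a subvariety $W\ni\eta$ of dimension $\delta$ with $b_n(W)\leq n^C$. We claim that $W$ is the only subvariety $W'\ni\eta$ of dimension $\delta$ with $b_{n-1}(W')\leq dn^C$. Indeed, if $W'\neq W$, then a component $W''\ni\eta$ of $W\cap W'$ has smaller dimension. B\'ezout's inequality gives
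\[
b_{n-1}(W'')\leq b_{n-1}(W)\,b_{n-1}(W')\leq dn^{2C}.
\]
For large $n$, this contradicts the minimality of $\delta$. In particular, $U$ fixes $W$.

Let $W'$ be a component of $T(W)$ containing a point $\sigma\eta$, $\sigma\in S$. The members of $S^{n-1}\sigma^{-1}W'$ are components of the sets $T(gW)$, $g\in S^n$. By \eqref{deg}, $b_{n-1}(\sigma^{-1}W')\leq dn^C$, so $W'=\sigma W$. Every component of $T(W)$ contains such a point, and every such point lies on a component. Thus the components of $T(W)$ are exactly the varieties $\sigma W$, $\sigma\in S$.

Join each $gW$, $g\in G$, to the components of $T(gW)$. We obtain a connected locally finite graph on which $G$ is transitive. Its ball of radius $n$ about $W$ is $S^nW$, and has at most $n^C$ vertices. Let $G_1$ be the subgroup given by the theorem quoted above, and put $\FF=\Omega^{G_1}$.

Since $U$ fixes $W$, the group $U\cap G_1$ has finite index in $U$. So $\FF$ lies in a finite extension of $E_0$, and is finitely generated. The group $\Gal(\Omega/E)\subset U$ is normal in $G$, so it fixes all vertices and lies in $G_1$. Hence $\FF\subset E$. Finally, the union of the finitely many varieties $gW$, $g\in G_1$, is a proper closed set defined over $\FF$ and containing $\eta$. Therefore $\FF\neq\C$.
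\end{proof}

\begin{proposition}\label{group}
Under the assumption of Proposition \ref{field}, suppose also that $E^G=\C$. Then $E$ contains a $G$-stable subfield $\C(H)$, where $H$ is an abelian variety, a torus or a vector group of positive dimension. The group $G$ acts on $H$ through a finitely generated group of affine automorphisms, whose translations form a subgroup $\Gamma$ of finite index that is dense in $H$.
\end{proposition}

\begin{proof}
Let $B$ be a smooth projective model of $\FF$, with hyperplane class $\mathcal H$ and dimension $b$. We first show that the birational maps of $B$ induced by $G$ have bounded degree. Put $\mathcal L=\eta^*L$. For a rational map $\psi:Y_i\dashrightarrow B$, the number
\[
(\psi^*\mathcal H\cdot\mathcal L^{N-1})/\mathcal L^N
\]
depends only on the point $\psi\in B(E)$, by the projection formula. It is also $G$-invariant. Indeed, $g\in S^l$ is induced by a finite map $Y_{i+l}\to Y_i$, which preserves the numerical class of $\mathcal L$ by \eqref{num}.

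Let $\psi:Y_i\dashrightarrow B$ correspond to an inclusion $\FF\subset E_i$, and let $\gamma$ be a birational map of $B$ induced by $G$. Fix $a$ such that $a\mathcal L-\psi^*\mathcal H$ is effective on a resolution of $\psi$. On a model resolving $\gamma\circ\psi$ as well, the classes $\mathcal L$, $\psi^*\mathcal H$ and $(\gamma\circ\psi)^*\mathcal H$ are nef. Hence
\[
\gamma^*\mathcal H\cdot\mathcal H^{b-1}
\leq(\gamma\circ\psi)^*\mathcal H\cdot(\psi^*\mathcal H)^{b-1}\cdot\mathcal L^{N-b}
\leq a^{b-1}(\gamma\circ\psi)^*\mathcal H\cdot\mathcal L^{N-1},
\]
and the right-hand side is independent of $\gamma$.

By Weil's regularization theorem (see \cite[Section 2]{can}), a group of birational maps of bounded degree becomes, on a suitable model $B$, a dense subgroup of an algebraic group $\GG$ of automorphisms. In our case the identity component $\GG^0$ is nilpotent. Since $E^G=\C$, Rosenlicht's theorem gives an open orbit $\GG^0/\GG_1$, where $\GG_1\ne\GG^0$. By nilpotency, $\GG_1[\GG^0,\GG^0]\neq\GG^0$. Thus
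\[
H=\GG^0/\GG_1[\GG^0,\GG^0]
\]
is a connected commutative group of positive dimension. It is the quotient of the open orbit by the normal subgroup $[\GG^0,\GG^0]$ of $\GG$. So $\GG$ acts on $H$. The action is affine, because $\GG^0$ acts as the group of all translations.

If $H$ is not linear, we replace it by its maximal abelian variety quotient. If it is linear but not unipotent, we replace it by its maximal torus quotient. Affine automorphisms descend to these quotients.
\end{proof}

\section{Finite maps sharing preimages}\label{s4}

\subsection{Coverings of commutative groups}
We need two known results.

(A) Let $H$ be a connected linear group or an abelian variety over $\kk$, and let $H'\to H$ be a finite map over $\kk$, with $H'$ normal and geometrically irreducible. If every point of a coset of a dense subgroup of $H(\kk)$ lifts to $H'(\kk)$, then the map is \'etale. For linear groups, see \cite[Theorem 1.6 and the remark following it]{cor}. For abelian varieties, see \cite[Theorem 1.3]{cdjlz}.

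(B) Fix a smooth geometrically irreducible variety over $\kk$. Its geometrically irreducible \'etale coverings that are Galois over $\kk$ with abelian group have bounded degree \cite[Theorem 1]{kl}.

\begin{theorem}\label{main}
Suppose that a polarized correspondence $T$ has a dense rational orbit $K$. Then either $E/E_0$ is finite, or $E$ contains a field $\C(H)$ as in Proposition \ref{group} with $0<\dim H<N$.
\end{theorem}

\begin{proof}
Suppose that $E/E_0$ is infinite. By Lemma \ref{fin}, $E^G=\C$. Theorem \ref{upper} and Propositions \ref{generic} and \ref{group} provide $H$ and $\Gamma$. Assume, for a contradiction, that $\dim H=N$.

All the varieties $V_j$ are defined over $\kk$, since their $\kk$-points are dense. Choose $i$ with $\C(H)\subset E_i$, and let $\psi:V_i\dashrightarrow H$ be the corresponding map. We also view $\psi$ as a point of $H(\Omega)$. Enlarging $\kk$, we assume that $H$ and $\psi$ are defined over $\kk$ and that $\Gamma\subset H(\kk)$. For $j\geq i$, let $H_j$ be the normalization of $H$ in $\kk(V_j)$. There is a dense open set $H^j\subset H$ whose preimage in $H_j$ is identified with an open subset of $V_j$ on which all coordinates lie in $X^0$.

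Choose a $\kk$-point of $V_i$ over $K$ at which $\psi$ is regular, and a place $v:\Omega\to\C\cup\{\infty\}$ over $\C$ centered at this point. Put $b=v(\psi)\in H(\kk)$. Since $T$ is closed, $v$ sends $O$ into $K$. So does each place $v\circ g$, $g\in G$. The centers of these places on $H$ include all points of $b+\Gamma$. If such a center lies in $H^j$, then the center on $H_j$ is a point of $V_j$ with coordinates in $K\cap X^0$, and so is $\kk$-rational. Thus every point of $(b+\Gamma)\cap H^j$ lifts to $H_j(\kk)$.

The set $(b+\Gamma)\cap H^j$ contains a coset of a subgroup of finite index in $\Gamma$. Indeed, choose a point $b'$ in it. Take models over a finitely generated ring for which $b'$ is an integral point of $H^j$, and $\Gamma$ consists of integral points of $H$. If $\Gamma'\subset\Gamma$ is the kernel of reduction modulo a maximal ideal, then $b'+\Gamma'\subset H^j$.

By (A), the map $H_j\to H$ is \'etale. Since $H$ has an abelian fundamental group, $H_j\to H_i$ is geometrically an abelian \'etale covering. Its fiber over a sufficiently general point of $V_i$ lying over $K$ consists of $\kk$-points. Hence all its deck transformations are defined over $\kk$. By (B), the degrees $[E_j:E_i]$ are bounded, a contradiction.
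\end{proof}

\begin{corollary}\label{prim}
Suppose that $E$ has no $G$-stable subfield whose transcendence degree over $\C$ is strictly between $0$ and $N$. Suppose also that $T$ has a dense rational union of orbits, only finitely many of which meet $\Sigma$. Then $E/E_0$ is finite, and the algebraic group of Lemma \ref{fin} is finite or has an open orbit.
\end{corollary}

\begin{proof}
If $E^G$ has transcendence degree $N$, then $\eta$ is algebraic over $E^G$. So $O$ is finite, and $G$ acts on $E$ through a finite group. Otherwise $E^G=\C$, and we apply Lemma \ref{extract}, Theorem \ref{main} and Lemma \ref{fin}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Replacing $L_1$ and $L_2$ by powers, we assume that $P^*L_1\equiv Q^*L_2$. Take $X=R$, $L=P^*L_1$ and
\[
T=\{(z,z'):P(z)=P(z')\}\cup\{(z,z'):Q(z)=Q(z')\}.
\]
Since $X_1$ and $X_2$ are normal, every component of $T$ dominates both factors. Thus $T$ is a polarized correspondence. The dense set $K=P^{-1}(K_1)=Q^{-1}(K_2)$ is a union of its orbits. It is rational, because $(P,Q)$ is birational onto its image. If $z\in\Sigma$, then $P(z)$ is a critical value of $P$ or $Q(z)$ is a critical value of $Q$. Hence only finitely many orbits in $K$ meet $\Sigma$.

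The group $G$ contains $\Gal(\Omega/P^*\C(X_1))$ and $\Gal(\Omega/Q^*\C(X_2))$. So any $G$-stable field $\FF\subset E$ is algebraic over each of the fields $\FF\cap P^*\C(X_1)$ and $\FF\cap Q^*\C(X_2)$. If its transcendence degree were strictly between $0$ and $N$, these two fields would define maps $\varphi_1,\varphi_2$ contradicting primitivity.

By Corollary \ref{prim}, $E=E_j$ for some $j$. Take $Y=Y_j$ and $V=\eta$. The field $E$ is stable under both Galois groups above. Therefore $P\circ V$ and $Q\circ V$ are Galois coverings, and their deck groups lie in the image of $G$. \qed

\subsection{Proof of Theorems \ref{t2} and \ref{t3}}
By Proposition \ref{equal}, $P^*L\equiv Q^*L$. Let $T$ be the union of the diagonal and the images of $(P,Q)$ and $(Q,P)$. This is a polarized correspondence. Its orbits are the minimal solutions of \eqref{one}, and $\Sigma$ consists of the critical values of $P$ and $Q$. Choose $\zeta\in R(\Omega)$ with $P(\zeta)=\eta$, and $g\in G$ with $Q(\zeta)=g\eta$. Then $\zeta\in R(E)$.

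If $E=E_j$ for some $j$, take $Y=Y_j$, $\Theta=\eta$ and $V=\zeta$, and let $\mu$ be the automorphism induced by $g$. Then \eqref{gal} holds.

Let $\FF\subset E$ be a $G$-stable field containing $\C$. It is algebraic over $\FF\cap E_0$, and the latter field defines a dominant map $\varphi:X\dashrightarrow B$. Both $\varphi(P(\zeta))$ and $\varphi(Q(\zeta))=g\varphi(\eta)$ are defined over $\FF$. So the image of $(\varphi\circ P,\varphi\circ Q)$ has dimension $\dim B$. For a primitive pair, this forces $\dim B\in\{0,N\}$, and Theorem \ref{t2} follows from Corollary \ref{prim}.

For Theorem \ref{t3}, we apply Theorem \ref{main}. If $E/E_0$ is finite, then (i) holds by Lemma \ref{fin}. Otherwise take $\FF=\C(H)$, and let $\Lambda$ be the group by which $U$ acts on $H$. It is finite, since $\FF$ lies in some $E_i$, and $\FF\cap E_0=\C(H/\Lambda)$. Thus (ii) holds, with $\mu$ induced by $g$. \qed

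\section{Examples of finite maps sharing preimages}\label{s5}

The construction used for curves in \cite[Section 4]{p3} works in any dimension, and gives the converse statements.

\begin{theorem}\label{conv}
Let $P,Q$ satisfy \eqref{gal}, where $\Theta$ is a Galois covering and $V$ is a finite map. Let $\Gamma$ be generated by $\mu$ and the deck group of $\Theta$, and suppose that $\Gamma$ has a dense orbit on $Y$. Then $P,Q$ have a dense orbit $K\subset X(\kk)$ for some $\kk$. The same holds for \eqref{two} if $P\circ V$ and $Q\circ V$ are Galois coverings and $\Gamma$ is generated by their deck groups.
\end{theorem}

\begin{proof}
Let $\Gamma y$ be a dense orbit. Choose $\kk$ over which $y$, the generators of $\Gamma$ and all the maps are defined. In the first case, $K=\Theta(\Gamma y)\subset X(\kk)$ satisfies
\[
V^{-1}(P^{-1}(K))=\Gamma y=V^{-1}(Q^{-1}(K)).
\]
Since $V$ is surjective, $K$ is a solution of \eqref{one}. It is minimal, because the preimage of any solution under $\Theta$ is $\Gamma$-invariant. In the second case, we take $K_1=P(V(\Gamma y))$ and $K_2=Q(V(\Gamma y))$, and argue in the same way.
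\end{proof}

Thus a primitive polarized pair $P,Q:R\to X$ has a dense orbit over some finitely generated field if and only if it is of the form \eqref{gal} with $\Gamma$ having a dense orbit.

For example, let $\mu\in\mathrm{PGL}_{N+1}(\C)$, and take $R=X=Y=\P^N$ with
\[
P=(x_0^a:\dots:x_N^a),\qquad Q=P\circ\mu.
\]
If $\Gamma$ is dense in $\mathrm{PGL}_{N+1}$, then every orbit is dense. The pair is then primitive, since an invariant fibration would give a non-trivial foliation of $\P^N$ invariant under $\mathrm{PGL}_{N+1}$.

The polarization cannot be omitted from Theorem \ref{t1}. A very general Wehler K3 surface $R\subset\P^2\times\P^2$ has two double coverings of $\P^2$, whose deck transformations generate a group with dense orbits and no invariant fibration (see \cite{sil}). By Theorem \ref{conv}, equation \eqref{two} has dense rational orbits. However, this group preserves no ample class, so it does not lift to a subgroup of an algebraic group as in Theorem \ref{t1}.

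Finally, primitivity in Theorem \ref{t1} can be deduced from conditions on each map separately. Suppose that $P$ and $Q$ are indecomposable, and that neither is birationally a component of the pull-back of a covering of a variety of smaller dimension. Then the pair is primitive unless
\[
F_1\circ P=F_2\circ Q
\]
for some non-constant rational functions $F_1,F_2$. Indeed, let $\varphi_1,\varphi_2$ be an invariant fibration, and let $\FF$ be the common algebraic closure of $\C(B_1)$ and $\C(B_2)$ in $\C(R)$. The compositum of $\FF$ and $P^*\C(X_1)$ is not all of $\C(R)$, since $P$ is not a pull-back. As $P$ is indecomposable, $\FF\subset P^*\C(X_1)$. In the same way, $\FF\subset Q^*\C(X_2)$.

\end{document}
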